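\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dist}{\mathrm{dist}}

\title{On the exact threshold for translated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We construct contactomorphisms of the standard contact sphere which have no translated points and whose Shelukhin-Hofer oscillation norm is \emph{equal} to the minimal period of a closed Reeb orbit. This removes the $\epsilon$ from a theorem of Cant and Hedicke, and shows that the strict inequality in Shelukhin's existence theorem cannot be relaxed. The same conclusion holds for all ellipsoids and, provided no Reeb orbit is dense, for all uniformly convex domains in $\R^{4}$ and all domains close to the ball.
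\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\alpha$ be a contact form on a closed connected manifold $Y$, let $R_{s}$ be its Reeb flow, and let $\rho(\alpha)$ be the least period of a closed Reeb orbit. Following Sandon \cite{sandon}, a \emph{translated point} of a contactomorphism $\psi$ is a point $x$ of the set
\begin{equation*}
  \Sigma(\psi)=\set{x:(\psi^{*}\alpha)_{x}=\alpha_{x}}
\end{equation*}
such that $\psi(x)=R_{s}(x)$ for some $s$. We call $s$ a \emph{length} of $x$.

The basic existence result is \cite[Theorem B]{shelukhin}; see also \cite{cant-barcode,oh}. In the normalization\footnote{Conventions in the literature differ by a factor of two; see \cite[\S1.2]{cant-hedicke}. Ours are recalled in \S\ref{sec:norm}.} of \cite{cant-hedicke} it reads:

{\itshape
  Let $Y$ be the boundary of a Liouville domain and let $\psi$ be the endpoint of a contact isotopy. Then $\psi$ has a translated point whenever:
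  \begin{equation}\label{eq:shelukhin}
    \osc_{\alpha}(\psi)<\rho(\alpha).
  \end{equation}
}

Cant \cite{cant-sphere} found contactomorphisms of spheres with no translated points, and examples on other manifolds appear in \cite{hedicke-shelukhin,hedicke}. The result closest to ours is due to Cant and Hedicke \cite{cant-hedicke}: for the standard form on $S^{2n+1}$, which has $\rho(\alpha)=1$, and for each $\epsilon>0$, there is an example with $\osc_{\alpha}(\psi)<1+\epsilon$. Their maps degenerate as $\epsilon\to 0$. This leaves open the case of equality in \eqref{eq:shelukhin}, as well as the sharpness of \eqref{eq:shelukhin} for other contact forms. Our first result settles the case of equality.

\begin{theorem}\label{theorem:round}
  Let $\alpha$ be the standard contact form on $S^{2n+1}$, $n\ge 1$. There is a contact flow $\psi_{t}$ such that, for all large $T$, the map $\psi_{T}$ has no translated points and:
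  \begin{equation*}
    \osc_{\alpha}(\psi_{T})=1.
  \end{equation*}
\end{theorem}

This is a special case of the next statement. Say that $\psi$ is \emph{stably without translated points} if no contactomorphism in some $C^{1}$-neighbourhood of $\psi$ has a translated point.

\begin{theorem}\label{theorem:convex}
  Let $K\subset \C^{n+1}$, $n\ge 1$, be a smooth compact convex domain with $0$ in its interior, and let $\alpha$ be the restriction of the radial Liouville form to $\bd K$. Assume one of the following:
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item\label{circled} $e^{it}K=K$ for all $t$, as for ellipsoids and convex toric domains;
  \item\label{near} $K$ is sufficiently $C^{\infty}$-close to the ball;
  \item\label{four} $n=1$ and $K$ is uniformly convex, i.e., $\bd K$ is positively curved.
  \end{enumerate}
  Then the following are equivalent, and in case \ref{circled} they always hold:
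  \begin{enumerate}[label=\textup{(\roman*)}]
  \item\label{nodense} no Reeb orbit is dense;
  \item\label{stable} some contactomorphism is stably without translated points;
  \item\label{sharp} there is a contact flow $\psi_{t}$ such that, for all large $T$, the map $\psi_{T}$ is stably without translated points and:
    \begin{equation*}
      \osc_{\alpha}(\psi_{T})=2\abs{\psi_{T}}_{\alpha}=\rho(\alpha).
    \end{equation*}
  \end{enumerate}
  Whether or not \ref{nodense} holds, there is a contact flow with $\osc_{\alpha}(\psi_{T})\le \rho(\alpha)$ for all $T\ge 0$ such that, for any $\ell>0$ and all large $T$, the map $\psi_{T}$ has no translated point of length in $[-\ell,\ell]$.
\end{theorem}

The phenomenon is not particular to spheres:

\begin{theorem}\label{theorem:stabilization}
  For every Liouville manifold $W$ of finite type, the ideal boundary of $\C^{2}\times W$ has a contact form for which \ref{sharp} holds.
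\end{theorem}

As in \cite{cant-sphere,cant-hedicke}, we use a focusing flow, which pushes $\Sigma(\psi)$ towards a repelling set and its image towards an attracting set. In \cite{cant-hedicke} this flow is cut off to make it short, and is then composed with a displacing isotopy; each operation contributes to the error $\epsilon$. We instead set $\psi_{t}=\kappa\varphi_{t}\kappa^{-1}$, where:
\begin{enumerate}
\item $\varphi_{t}$ is a fixed focusing flow which is not cut off. Its length grows linearly, but we prove that its \emph{norm} never exceeds $1/2$, relative to every contact form dominated by the form on the cylinder of capacity $1$;
\item $\kappa$ moves the attractor and the repeller to different Reeb orbits while preserving this domination, and so has no cost.
\end{enumerate}

\subsection{The Shelukhin-Hofer norm}
\label{sec:norm}

A path of contactomorphisms generated by vector fields $X_{s}$ has length $\int\max\abs{\alpha(X_{s})}\d s$. Minimizing the length of paths in the universal cover of the contactomorphism group gives the right-invariant pseudo-distance $\dist_{\alpha}$ of \cite{shelukhin}. We write:
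\begin{equation*}
  \abs{\psi}_{\alpha}=\dist_{\alpha}(\psi,\id),\qquad \osc_{\alpha}(\psi)=2\inf_{s\in \R}\dist_{\alpha}(\psi,R_{s})\le 2\abs{\psi}_{\alpha}.
\end{equation*}
The time-$T$ map of a flow is lifted to the universal cover using the flow. Since Shelukhin's theorem applies to every lift, our results also hold for the corresponding norms on the group itself.

The infimum defining $\abs{\psi_{T}}_{\alpha}$ in \ref{sharp} is never attained: stopping a minimizing path slightly early would contradict \eqref{eq:shelukhin}. We therefore need a sequence of ever shorter paths with one fixed endpoint.

\subsection{On the hypotheses}
\label{sec:hypotheses}

Dense Reeb orbits do occur arbitrarily close to the standard form, by Katok's construction; see the appendix of \cite{abe}. For such forms Theorem \ref{theorem:convex} rules out stable examples. We do not decide whether unstable ones exist; this is related to a question in \cite{cant-barcode}. We also do not treat general convex domains when $n\ge 2$. For convex domains in $\R^{4}$ which are not uniformly convex we obtain the statement with an $\epsilon$; see \S\ref{sec:completing}.

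\section{Construction of the contact flow}
\label{sec:construction}

The focusing flow is defined in \S\ref{sec:focusing}. The main step is the bound on its norm in \S\ref{sec:sweeping}, and the map $\kappa$ is built in \S\ref{sec:poles}. In \S\ref{sec:domination} we show that the forms in Theorem \ref{theorem:convex} are dominated by the cylinder, and the proofs are finished in \S\ref{sec:completing}.

\subsection{Homogeneous Hamiltonians}
\label{sec:homogeneous}

Let $W$ be a Liouville manifold of finite type and let $z=p+iq$ be the coordinate on $\C$. Removing the skeleton from $\C\times W$ leaves the symplectization $V$ of the ideal boundary $Y$. We identify subsets of $Y$ with the corresponding cones in $V$. A function is \emph{homogeneous} if the time-$t$ Liouville flow multiplies it by $e^{t}$. Fix a continuous homogeneous function $\tau:W\to [0,\infty)$ which vanishes exactly on the skeleton and is smooth elsewhere. For the sphere, take $W=\C^{n}$ and $\tau=\abs{w}^{2}$.

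Contact forms on $Y$ are the quotients $\lambda/r$, where $\lambda$ is the Liouville form and $r:V\to (0,\infty)$ is smooth and homogeneous. We refer to $r$ itself as the contact form. Contact isotopies lift to the Hamiltonian isotopies of $V$ generated by homogeneous functions $G_{s}$, and the length is $\int\max(\abs{G_{s}}/r)\,\d s$. The Reeb flow is the flow of $r$, and $\Sigma(\psi)=\set{r\circ \psi=r}$. We say that $r$ is \emph{dominated by the cylinder} if:
\begin{equation}\label{eq:dominated}
  r\ge \pi\abs{z}^{2}.
\end{equation}

Write $\varphi^{G}_{t}$ for the flow of an autonomous Hamiltonian $G$. If $G$ is a function of $(p,q,\tau)$, then $\tau$ is conserved, $\dot p=-\bd_{q}G$ and $\dot q=\bd_{p}G$. We use two standard facts. First, for a family $G_{s}$, the path $s\mapsto \varphi_{T}^{G_{s}}$ is generated by:
\begin{equation}\label{eq:duhamel}
  \int_{0}^{T}(\bd_{s}G_{s})\circ \varphi^{G_{s}}_{-t}\,\d t.
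\end{equation}
Second, $t\mapsto \varphi^{G}_{T-t}\varphi^{G'}_{t}$ is generated by $(G'-G)\circ \varphi^{G}_{t-T}$, so that:
\begin{equation}\label{eq:continuity}
  \dist_{r}(\varphi^{G}_{T},\varphi^{G'}_{T})\le C\max(\abs{G'-G}/r),
\end{equation}
where $C$ depends on $G,T,r$ but not on $G'$. Both paths lift to the universal cover with the expected endpoints.

\subsection{A focusing flow}
\label{sec:focusing}

Fix a smoothed maximum $m(a,b)$: a smooth function on $[0,\infty)^{2}\setminus\set{0}$, homogeneous of degree one, equal to $\max\set{a,b}$ near the two axes, whose partial derivatives $m_{1},m_{2}$ take values in $[0,1]$. Then $\max\set{a,b}\le m(a,b)\le a+b$. Define smooth functions on $V$ by:
\begin{equation*}
  N=m(\abs{z}^{2},\tau)^{1/2},\qquad H=pN,
\end{equation*}
and let $\varphi_{t}$ be the flow of $H$. This is a variant of the height function used in \cite{cant-hedicke}. Flows which contract the complement of one skeleton onto another also play a central role in \cite{courte-massot,hedicke-shelukhin}. We have:
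\begin{equation}\label{eq:partials}
  \bd_{p}H=N+\frac{m_{1}p^{2}}{N}\ge N,\qquad \bd_{q}H=\frac{m_{1}pq}{N},\qquad \abs{\bd_{q}H}\le \abs{p}.
\end{equation}
Consider the disjoint compact subsets of $Y$:
\begin{equation*}
  L_{\pm}=\set{p=0,\ \tau=0,\ \pm q>0}.
\end{equation*}
On the sphere each is a single point.

\begin{lemma}\label{lemma:focusing}
  For any contact form $r$, any neighbourhoods $U_{\pm}$ of $L_{\pm}$, and all large $T$, we have $\Sigma(\varphi_{T})\subset U_{-}$ and $\varphi_{T}(\Sigma(\varphi_{T}))\subset U_{+}$.
\end{lemma}
\begin{proof}
  Suppose $r(x)=r(\varphi_{T}(x))=1$, and let $C$ bound $\abs{q}$ on the compact set $\set{r=1}$. Along the trajectory of $x$ the functions $\tau$ and $H$ are constant, and:
  \begin{equation*}
    \dot q\ge N\ge \max\set{\tau^{1/2},\abs{H}^{1/2},\abs{q}}.
  \end{equation*}
  Hence $\tau$ and $\abs{H}$ are at most $(2C/T)^{2}$. As $T\to\infty$, both endpoints therefore approach $\set{H=\tau=0}=L_{-}\cup L_{+}$, uniformly in $x$. In particular, both satisfy $\abs{q}\ge c$ for a fixed $c>0$. Since $\dot q\ge \abs{q}$, each of the inequalities $q(x)\ge c$ and $q(\varphi_{T}(x))\le -c$ would force $ce^{T}\le C$. So, for large $T$, the point $x$ is near $L_{-}$ and $\varphi_{T}(x)$ is near $L_{+}$.
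\end{proof}

\subsection{The norm of the focusing flow}
\label{sec:sweeping}

\begin{lemma}\label{lemma:sweeping}
  If $r$ is dominated by the cylinder, then $\abs{\varphi_{T}}_{r}\le 1/2$ for every $T\ge 0$.
\end{lemma}

We keep $T$ fixed and switch on the Hamiltonian $H$ behind a hypersurface which sweeps across $Y$ from $L_{-}$ to $L_{+}$. The resulting path of time-$T$ maps is generated by a function supported near the hypersurface. Its size is governed by the speed of the hypersurface, and not by $T$. The proof occupies the rest of this subsection.

\subsubsection{The sweep-out}
\label{sec:sweep-out}

Fix $\delta,\eta\in (0,1)$ and $S>1$. On the complement of $L_{-}\cup L_{+}$, define:
\begin{equation*}
  M(p,\tau)=m(p^{2},\delta^{2}\tau)^{1/2},\qquad u=\frac{q}{M},\qquad k=\int_{0}^{p}M(t,\tau)\,\d t.
\end{equation*}
The function $u$ is smooth, descends to $Y$, and tends to $\pm\infty$ at $L_{\pm}$. The function $k$ is homogeneous and has the sign of $p$; we will only differentiate it where $p\ne 0$, and with $\tau$ held fixed. The properties of $m$ give:
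\begin{equation*}
  \abs{p}\le M\le \min\set{N,\abs{p}+\delta\tau^{1/2}},\qquad p\,\bd_{p}M\ge 0,
\end{equation*}
and $M(tp,\tau)\ge M(tp,t^{2}\tau)=tM(p,\tau)$ for $t\in [0,1]$. Consequently:
\begin{equation}\label{eq:k-bounds}
  \tfrac{1}{2}\abs{p}M\le \abs{k}\le \tfrac{1}{2}p^{2}+\delta\abs{p}\tau^{1/2}.
\end{equation}
By \eqref{eq:partials}, the derivative of $u$ along the flow of $H$ is:
\begin{equation}\label{eq:transverse}
  \d u(X_{H})=\frac{\bd_{p}H}{M}+\frac{m_{1}q^{2}\,p\,\bd_{p}M}{NM^{2}}\ge \frac{N}{M}\ge 1.
\end{equation}

Pick a smooth non-increasing function $\chi$ which equals $1$ on $(-\infty,0]$ and $0$ on $[\eta,\infty)$, and set:
\begin{equation*}
  H_{s}=\chi(u-s)H,\qquad s\in [-S,S].
\end{equation*}
This extends smoothly to $V$, by $H$ near $L_{-}$ and by $0$ near $L_{+}$. Let $Q_{s}$ be the Hamiltonian \eqref{eq:duhamel} which generates $s\mapsto \varphi_{T}^{H_{s}}$.

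\subsubsection{A differential inequality}
\label{sec:inequality}

We claim that:
\begin{equation}\label{eq:Q-bound}
  \abs{Q_{s}}\le e^{2\eta}\abs{k}\ \text{ on }\set{s\le u\le s+\eta},\qquad Q_{s}=0\ \text{ elsewhere}.
\end{equation}
Fix $s$ and consider trajectories of $H_{s}$, abbreviating $\chi=\chi(u-s)$ and $\chi'=\chi'(u-s)$. Note that $\bd_{s}H_{s}=-\chi'H$. The set $\set{p=0}$ is invariant and $\bd_{s}H_{s}$ vanishes on it, so $Q_{s}=0$ there. We may therefore assume $p\ne 0$ along the trajectory.

Since $\chi(u-s)$ Poisson commutes with $u$, we get from \eqref{eq:transverse} that:
\begin{equation*}
  \dot u=\chi\,\d u(X_{H})\ge \chi.
\end{equation*}
Thus a backward trajectory starting in $\set{u<s}$ stays in this set, where $\chi'=0$. Points of $\set{u>s+\eta}$ are fixed and also have $\chi'=0$. This proves the second half of \eqref{eq:Q-bound}.

Next, $\bd_{q}u=1/M$ gives $\dot k=M\dot p=-\chi'H-\chi M\bd_{q}H$. The functions $k$ and $H$ have the same sign, and $\chi'\le 0$. So \eqref{eq:partials} and \eqref{eq:k-bounds} yield:
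\begin{equation*}
  \frac{\d}{\d t}\abs{k}\ge \abs{\chi'H}-\chi M\abs{p}\ge \abs{\chi'H}-2\chi\abs{k}.
\end{equation*}
It follows that $P=e^{2(u-s)}\abs{k}$ satisfies:
\begin{equation*}
  \dot P\ge e^{2(u-s)}\abs{\chi'H}\ge \abs{\bd_{s}H_{s}},
\end{equation*}
where the last step uses that $u\ge s$ wherever $\chi'\ne 0$. Integrating along the backward trajectory, we obtain:
\begin{equation*}
  \abs{Q_{s}}\le P-P\circ \varphi^{H_{s}}_{-T}\le P,
\end{equation*}
which proves \eqref{eq:Q-bound}.

\subsubsection{The length of the sweep}
\label{sec:length}

Let $C$ bound the functions $\abs{p}\tau^{1/2}/r$ and $\abs{q}N/r$ on $Y$; it depends only on $r$. By \eqref{eq:dominated}:
\begin{equation*}
  r\ge \pi(p^{2}+u^{2}M^{2})\ge \pi p^{2}(1+u^{2}).
\end{equation*}
Together with \eqref{eq:k-bounds} and \eqref{eq:Q-bound}, this gives:
\begin{equation*}
  \max\frac{\abs{Q_{s}}}{r}\le e^{2\eta}\Big(\max_{u\in [s,s+\eta]}\frac{1}{2\pi(1+u^{2})}+C\delta\Big).
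\end{equation*}
The integral of $\max_{u\in [s,s+\eta]}(1+u^{2})^{-1}$ over $s\in \R$ is $\pi+\eta$. Hence:
\begin{equation*}
  \dist_{r}(\varphi_{T}^{H_{-S}},\varphi_{T}^{H_{S}})\le e^{2\eta}\Big(\frac{1}{2}+\frac{\eta}{2\pi}+2SC\delta\Big).
\end{equation*}

It remains to treat the two ends. The functions $H_{-S}$ and $H-H_{S}$ are bounded in absolute value by $\abs{H}$ and vanish where $\abs{u}<S-1$. On the complementary set $\abs{p}\le M\le \abs{q}/(S-1)$, so that $\abs{H}/r\le C/(S-1)$. Apply \eqref{eq:continuity} with $G=0$ and with $G=H$ to get:
\begin{equation*}
  \abs{\varphi_{T}}_{r}\le e^{2\eta}\Big(\frac{1}{2}+\frac{\eta}{2\pi}+2SC\delta\Big)+\frac{C'}{S-1},
\end{equation*}
where $C'$ is independent of $\delta,\eta,S$. The left hand side does not involve these parameters. Letting $\delta,\eta\to 0$, and then $S\to\infty$, proves Lemma \ref{lemma:sweeping}.\qed

\subsection{Moving the attractor and the repeller}
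\label{sec:poles}

In this subsection $Y=S^{2n+1}$ and $r$ is dominated by the cylinder. Let $\Omega\subset Y$ be the component of $\set{r>\pi\abs{z}^{2}}$ which contains the connected set $\set{z=0}$.

\begin{lemma}\label{lemma:poles}
  For any distinct points $a_{\pm}\in \Omega$ there is a contactomorphism $\kappa$ such that $\kappa(L_{\pm})=a_{\pm}$ and $r\circ \kappa$ is dominated by the cylinder.
\end{lemma}
\begin{proof}
  For large $C$, the set $\set{\abs{w}>C\abs{z}}$ lies in $\Omega$. Choose a compactly supported Hamiltonian $f$ on $\C^{n}$ whose time-1 map sends $0$ into $\set{\abs{w}>C}$. The homogeneous function $\abs{z}^{2}f(w/\abs{z})$ is smooth on $V$. Its flow preserves $\abs{z}$ and moves $w/\abs{z}$ by the flow of $f$. So its time-1 map $\kappa_{1}$ preserves $\abs{z}$ and sends $L_{\pm}$ into $\Omega$.

  For a connected open set $U\subset Y$ and $x,y\in U$, write $x\sim y$ if there is a compact set $A\subset U$ with the following property: for each $\epsilon>0$, some contactomorphism $\kappa'$ supported in $A$ sends $x$ to $y$ and satisfies $\abs{\log(r\circ \kappa'/r)}<\epsilon$. This is an equivalence relation. We claim that its classes are open, so that there is only one.

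  Work in a chart inside $U$ where the contact form is $\d t+\lambda_{\C^{n}}$. Consider a Legendrian arc lying over a straight segment in $\C^{n}$. There is an affine function $l$ on $\C^{n}$ which vanishes on the segment and whose Hamiltonian flow traverses it in unit time. As a contact Hamiltonian, $l$ generates a flow which traverses the arc. Let $b$ be a bounded smooth function with $b(s)=s$ near $0$, and let $\chi$ be a cut-off function equal to $1$ near the arc. The contact Hamiltonian:
  \begin{equation*}
    h=\epsilon\,b(l/\epsilon)\,\chi
  \end{equation*}
  has the same 1-jet as $l$ along the arc, so its flow also traverses the arc. Since $\bd_{t}h=O(\epsilon)$, the scaling factor of its time-1 map is $1+O(\epsilon)$. Thus the endpoints of the arc are equivalent. Any two nearby points are joined by a chain of such arcs, because the Legendrian lift of a closed polygon changes $t$ by minus the enclosed area. This proves the claim.

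  Removing a point does not disconnect $\Omega$, so we can move the two points $\kappa_{1}(L_{\pm})$ one at a time. We obtain a compact set $A\subset \Omega$ and, for each $\epsilon>0$, a contactomorphism $\kappa_{2}$ supported in $A$ with $\kappa_{2}\kappa_{1}(L_{\pm})=a_{\pm}$ and $r\circ \kappa_{2}\ge e^{-\epsilon}r$. Choose $\epsilon$ so that $e^{-\epsilon}r\ge \pi\abs{z}^{2}$ on $A$. Then $r\circ \kappa_{2}\ge \pi\abs{z}^{2}$ everywhere, and $\kappa=\kappa_{2}\kappa_{1}$ is the desired map.
\end{proof}

\section{Contact forms dominated by the cylinder}
\label{sec:domination}

Let $K=\set{r\le 1}$ be as in Theorem \ref{theorem:convex}. For smooth convex domains, $\rho(\alpha)$ is the Hofer-Zehnder capacity \cite{hofer-zehnder}. It is therefore monotone under inclusion and continuous in the Hausdorff metric. After rescaling, we assume $\rho(\alpha)=1$.

\subsection{Circle-invariant domains}
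\label{sec:circled}

In case \ref{circled} we use an observation of Ostrover, recalled in \cite{abe}. After a unitary change of coordinates, the largest ball in $K$ centered at $0$ touches $\bd K$ at a point $(c,0)$ with $c>0$. By convexity $K\subset \set{p\le c}$, and then $K\subset \set{\abs{z}\le c}$ by invariance. The ball and the cylinder both have capacity $\pi c^{2}$, so $\pi c^{2}=1$. Thus $r$ is dominated by the cylinder.

In the other two cases we prove:

\begin{lemma}\label{lemma:ellipsoid}
  In cases \ref{near} and \ref{four}, $\alpha$ is strictly contactomorphic to a contact form $r'$ on the standard sphere with:
  \begin{equation*}
    r'\ge \pi\abs{z}^{2}+\epsilon\abs{w}^{2}\quad\text{for some }\epsilon>0.
  \end{equation*}
\end{lemma}

Symplectic embeddings of these domains into the cylinder were constructed in \cite{abbondandolo-benedetti,abe,edtmair,aek}. We need an inequality between contact forms, so we give a direct proof.

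\subsection{Domains close to the ball}
\label{sec:near}

Let $r_{j}$ be contact forms with minimal period $1$ which converge smoothly to $r_{0}=\pi\abs{z}^{2}+\pi\abs{w}^{2}$. It suffices to prove Lemma \ref{lemma:ellipsoid} for infinitely many $j$. After passing to a subsequence and applying a unitary map, there are $1$-periodic Reeb orbits $\gamma_{j}:\R/\Z\to Y$ of $r_{j}$ which converge smoothly to the Reeb orbit $\gamma=\set{w=0}$ of $r_{0}$.

Any vector field along a transverse knot extends to a contact vector field. Indeed, this amounts to prescribing the values of a Hamiltonian on the knot and its derivatives along the complementary distribution $\xi$. The extension is small if the vector field is. Applying this to a short isotopy from $\gamma$ to $\gamma_{j}$, we get contactomorphisms $\kappa_{j}$, converging smoothly to $\id$, with $\kappa_{j}\circ \gamma=\gamma_{j}$.

The form $r_{j}'=r_{j}\circ \kappa_{j}$ has $\gamma$ as a parametrized Reeb orbit. This means that $r_{j}'=\pi\abs{z}^{2}$ and $\bd_{w}r_{j}'=0$ along $\set{w=0}$. The Hessian of $r'_{j}$ is invariant under dilations, so it converges to that of $r_{0}$ uniformly on $V$. For large $j$, Taylor's formula in the variable $w$ gives $r_{j}'\ge \pi\abs{z}^{2}+\abs{w}^{2}$.\qed

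\subsection{Uniformly convex domains in dimension four}
\label{sec:four}

Let $R$ be the Reeb vector field on $Y=\bd K$ and let $\gamma$ be an orbit of period $1$. We rely on two published results:
\begin{enumerate}
\item By \cite[Theorem 1]{aek}, $\gamma$ bounds a disk-like global surface of section. This is an embedded disk $D$ whose interior is transverse to $R$ and meets every other orbit in forward and backward time.
\item By \cite{hwz}, the Conley-Zehnder index of $\gamma$ is at least $3$. Equivalently, the linearized flow on $\xi|_{\gamma}$ has rotation number greater than $1$ in a trivialization which extends over $D$.
\end{enumerate}
The boundary of such a disk has self-linking number $-1$; see \cite[Proposition 2.1]{hryniewicz}. So the rotation number of $\gamma$ relative to the Seifert framing is positive.

\subsubsection{Coordinates near the orbit}
\label{sec:coordinates}

Let $\Phi\in \widetilde{\mathrm{SL}}_{2}(\R)$ be the class of the linearized flow in the Seifert framing. The rotation number of $e^{-is}\Phi$ is continuous in $s$ and tends to $-\infty$ as $s\to\infty$, so it is positive and irrational for some $s\ge 0$. Then $e^{-is}\Phi$ is conjugate to a positive rotation, and is the time-1 map of a positive definite quadratic Hamiltonian.

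Follow this path by the rotation $e^{is}$, and reparametrize so that the concatenation is smooth and is constant near its ends. Two paths representing $\Phi$ differ by a contractible loop of changes of trivialization. So there is a symplectic trivialization of $\xi|_{\gamma}$, inducing the Seifert framing, in which the linearized flow is $\dot v=iB(\theta)v$. Here $B(\theta)$ is a non-negative symmetric matrix, which is positive definite for some $\theta$.

Choose coordinates $(\theta,w)\in \R/\Z\times \C$ near $\gamma=\set{w=0}$ such that, along $\gamma$, we have $R=\bd_{\theta}$, $\alpha=\d\theta$, and $\d w|_{\xi}$ is the above trivialization. Because the framing is the Seifert framing, $w$ extends to a function $Y\to \C$ with no further zeros. The angle $\phi=(2\pi)^{-1}\arg w$ measures linking with $\gamma$.

\subsubsection{An adapted open book}
\label{sec:open-book}

We now arrange that $\d\phi(R)$ has a positive lower bound, using an averaging argument in the style of \cite{schwartzman}. Near $\gamma$ the function $f=\d\phi(R)$ satisfies:
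\begin{equation*}
  2\pi f=\langle B(\theta)w,w\rangle/\abs{w}^{2}+O(\abs{w}).
\end{equation*}
Define $2\pi f$ on $\gamma$ to be the least eigenvalue of $B(\theta)$. Then $f$ is bounded and lower semicontinuous on $Y$.

We claim that $\int f\,\d\mu>0$ for each invariant probability measure $\mu$. We may assume $\mu$ is ergodic. If $\mu$ is supported on $\gamma$, the claim follows from the choice of $B$. Otherwise, some flow box over the interior of $D$ has positive measure, so a $\mu$-typical orbit crosses $D$ with positive frequency. All crossings are positive, by Stokes' theorem for $\d\alpha|_{D}$. Take a typical recurrent point $y\notin D$, and close up long orbit segments starting at $y$ by short arcs disjoint from $D$. The linking numbers of these loops with $\gamma$ grow linearly in time. They equal the integrals of $f$ over the segments up to a bounded error, so the claim follows from the ergodic theorem.

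The function $f$ is an increasing limit of smooth functions, and the set of invariant probability measures is compact. Hence some smooth $f_{0}\le f$ also has positive integral against every such measure. For large $T$, the time averages of $f_{0}$ over $[0,T]$ are then positive at every point. These averages equal $f_{0}+\d F(R)$, where:
\begin{equation*}
  F=\frac{1}{T}\int_{0}^{T}(T-t)\,f_{0}\circ R_{t}\,\d t.
\end{equation*}
Replacing $w$ by $e^{2\pi iF}w$, we obtain $\inf \d\phi(R)>0$. We still have $R=\bd_{\theta}$ and $\alpha=\d\theta$ along $\gamma$.

Now $(\gamma,\phi)$ is an open book. Its binding is unknotted, so its pages are disks. By Smale's theorem \cite{smale}, its monodromy is isotopic to the identity relative to a collar of the boundary. We can therefore identify $Y$ with the unit sphere in $\C^{2}$ in such a way that $2\pi\phi$ is the argument of the second coordinate and, near $\gamma$, the functions $2\pi\theta$ and $w$ are the argument of the first coordinate and the second coordinate. We extend $\theta$ and redefine $w$ accordingly.

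\subsubsection{An increasing path of contact forms}
\label{sec:increasing}

Put $x=\abs{w}^{2}$ and identify 3-forms with functions using the volume form $\d\theta\wedge\d x\wedge \d\phi$. Call a path $\eta_{t}$ of positive contact forms \emph{increasing} if $\dot\eta_{t}\wedge \d\eta_{t}\ge 0$, that is, if $\dot\eta_{t}$ is non-negative on the Reeb vector field of $\eta_{t}$. The isotopy $\kappa_{t}$ given by Gray's theorem satisfies $\kappa_{t}^{*}\eta_{t}=e^{g_{t}}\eta_{0}$, where $\dot g_{t}=\dot\eta_{t}(R_{\eta_{t}})\circ \kappa_{t}$; see \cite[\S2.2]{geiges}. So $g_{1}\ge 0$ for an increasing path.

The form $(1-x)\d\theta+(1+\Lambda)x\,\d\phi$ is strictly contactomorphic to the ellipsoid $r=\pi\abs{z}^{2}+\pi\abs{w}^{2}/(1+\Lambda)$. It therefore suffices to join $\alpha$ to such a form by increasing paths. We adapt Giroux's interpolation between forms supported by the same open book \cite{giroux}.

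Set $\alpha_{0}=\alpha$, $\alpha_{1}=(1-x)\d\theta+x\,\d\phi$, $\beta=\alpha_{1}-\alpha_{0}$, and $\alpha_{t}=\alpha_{0}+t\beta$. Along $\gamma$ we have $\alpha_{t}=\d\theta$ and $\d\alpha_{t}(\bd_{\theta},-)=0$. By Cartan's formula, $\d(\alpha_{t}(\bd_{\theta}))$ also vanishes along $\gamma$. Hence:
\begin{equation}\label{eq:orders}
  \beta=O(\abs{w}),\qquad \d\alpha_{t}(\bd_{\theta},-)=O(\abs{w}),\qquad \beta(\bd_{\theta})=O(x).
\end{equation}
Let $\nu=h(x)\d\phi$, where $h$ is non-decreasing, equals $x$ near $0$, and is constant outside a neighbourhood of $\gamma$ on which all $\alpha_{t}(\bd_{\theta})$ are positive. This is a smooth 1-form, and:
\begin{equation}\label{eq:positivity}
  \nu\wedge\d\nu=0,\qquad \nu\wedge\d\alpha_{t}\ge cx,\qquad \nu\wedge\d\alpha_{t}+\alpha_{t}\wedge \d\nu>0,
\end{equation}
for some $c>0$. Indeed, the middle inequality holds for $t=0,1$ because $\d\phi$ has a positive lower bound on both Reeb vector fields, and it is linear in $t$. For the last inequality, note that $\alpha_{t}\wedge\d\nu=h'\alpha_{t}(\bd_{\theta})$ is non-negative, and is positive on $\gamma$.

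By \eqref{eq:positivity}, $\alpha_{0}+s\nu$ is a contact form for all $s\ge 0$. Moreover, there is $s_{0}\ge 1$ such that $\alpha_{t}+s\nu$ is a contact form for all $t\in [0,1]$ and $s\ge s_{0}$. We concatenate three paths.
\begin{enumerate}
\item The path $\alpha_{0}+s\nu$, $s\in [0,s_{0}]$, is increasing by \eqref{eq:positivity}.
\item Let $\eta_{t}=\alpha_{t}+s\nu$, $t\in [0,1]$, where $s=s_{0}e^{Ct}$. Then:
  \begin{equation*}
    \dot\eta_{t}\wedge\d\eta_{t}=\beta\wedge\d\alpha_{t}+s\,\beta\wedge\d\nu+Cs\,\nu\wedge\d\alpha_{t}.
  \end{equation*}
  By \eqref{eq:orders}, both $\beta\wedge\d\alpha_{t}$ and $\beta\wedge\d\nu$ are $O(x)$. By \eqref{eq:positivity}, the path is increasing if $C$ is large. It ends at $\alpha_{1}+s_{1}\nu$, where $s_{1}=s_{0}e^{C}$.
\item Choose $\Lambda$ with $\Lambda x\ge s_{1}h(x)$, and let $\eta_{t}=\alpha_{1}+h_{t}(x)\d\phi$, where $h_{t}=(1-t)s_{1}h+t\Lambda x$. Then:
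  \begin{equation*}
    \eta_{t}\wedge\d\eta_{t}=1+h_{t}+(1-x)h_{t}'>0,\qquad \dot\eta_{t}\wedge\d\eta_{t}=\Lambda x-s_{1}h\ge 0.
  \end{equation*}
\end{enumerate}
The last path ends at $(1-x)\d\theta+(1+\Lambda)x\,\d\phi$. This proves Lemma \ref{lemma:ellipsoid}.\qed

\section{Completing the proofs}
\label{sec:completing}

\subsection{Convex domains}
\label{sec:proof-convex}

Normalize $\rho(\alpha)=1$. By \S\ref{sec:domination}, we may assume that $\alpha$ is given by a function $r$ dominated by the cylinder. In cases \ref{near} and \ref{four}, Lemma \ref{lemma:ellipsoid} also shows that $\Omega$ contains the dense set $\set{w\ne 0}$.

Given distinct points $a_{\pm}\in \Omega$, take $\kappa$ from Lemma \ref{lemma:poles} and define $\psi_{t}=\kappa\varphi_{t}\kappa^{-1}$. Lemma \ref{lemma:sweeping} gives:
\begin{equation}\label{eq:final-norm}
  \osc_{r}(\psi_{T})\le 2\abs{\psi_{T}}_{r}=2\abs{\varphi_{T}}_{r\circ \kappa}\le 1\quad\text{for all }T\ge 0.
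\end{equation}
Lemma \ref{lemma:focusing}, applied to $r\circ \kappa$, shows that for any open neighbourhoods $U_{\pm}$ of $a_{\pm}$ and all large $T$:
\begin{equation}\label{eq:final-focusing}
  \Sigma(\psi_{T})\subset U_{-},\qquad \psi_{T}(\Sigma(\psi_{T}))\subset U_{+}.
\end{equation}

Suppose $a_{\pm}$ can be chosen \emph{separated}, meaning that they have neighbourhoods $U_{\pm}$ such that no Reeb orbit meets both. The conditions \eqref{eq:final-focusing} are $C^{1}$-open, so $\psi_{T}$ is stably without translated points for large $T$. Shelukhin's theorem then gives $\osc_{r}(\psi_{T})\ge 1$, and equality holds throughout \eqref{eq:final-norm}. This is \ref{sharp}.

In case \ref{circled} separated points always exist. The set $\Omega$ is circle-invariant, and $r/(\abs{z}^{2}+\abs{w}^{2})$ is a first integral of the Reeb flow on $Y$. If it is not constant on $\Omega$, choose $a_{\pm}$ where it takes different values. If it is constant on $\Omega$, the Reeb orbits in $\Omega$ are Hopf circles, and we choose $a_{\pm}$ on different ones. In particular, Theorem \ref{theorem:round} is proved.

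In cases \ref{near} and \ref{four}, assume \ref{nodense}. If the Reeb saturation of every non-empty open set were dense, Baire's theorem would give a dense orbit. So there are two non-empty open sets which are met by no common orbit. Both intersect $\Omega$, and hence \ref{sharp} holds.

Clearly \ref{sharp} implies \ref{stable}. To see that \ref{stable} implies \ref{nodense}, suppose some orbit is dense and let $\psi$ be any contactomorphism. Comparing total volumes shows that $\Sigma(\psi)\ne\emptyset$, so there is $x\in V$ with $r(x)=r(\psi(x))=1$. Pick points $x',y'\in \set{r=1}$ on the dense orbit, close to $x$ and $\psi(x)$ respectively. Every covector at a point of $V$ is the differential of a homogeneous function. Hence there are contactomorphisms $f,g$, as $C^{\infty}$-close to $\id$ as we like, whose lifts satisfy $f(x')=x$ and $g(\psi(x))=y'$. Then $x'$ is a translated point of $g\psi f$, so \ref{stable} fails.

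For the last assertion of Theorem \ref{theorem:convex}, take $a_{\pm}\in \Omega$ on different Reeb orbits. Given $\ell$, they have neighbourhoods with $R_{s}(U_{-})\cap U_{+}=\emptyset$ for all $\abs{s}\le \ell$. Now apply \eqref{eq:final-norm} and \eqref{eq:final-focusing}.\qed

\emph{Remark.} Let $K\subset \R^{4}$ be any smooth convex domain with no dense Reeb orbit. Enclose it in a uniformly convex domain $K'$ whose minimal period is less than $\rho(\alpha)+\epsilon$. The inclusion is an inequality between contact forms, so the domination which Lemma \ref{lemma:ellipsoid} provides for $K'$ also holds for $K$. The above argument then gives a contactomorphism without translated points with $\osc_{\alpha}(\psi)<\rho(\alpha)+\epsilon$.

\subsection{Stabilizations}
\label{sec:proof-stabilization}

Let $(z,\zeta)$ be coordinates on $\C^{2}$. Scale the function $\tau$ on $W$ so that the non-constant closed orbits of its flow have period at least $1$. We apply \S\ref{sec:focusing} and \S\ref{sec:sweeping} with $\C\times W$ in place of $W$, and with $m(\abs{\zeta}^{2},\tau)$ in place of $\tau$. The contact form:
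\begin{equation*}
  r=m(\pi\abs{z}^{2}+\pi\abs{\zeta}^{2},\tau)
\end{equation*}
is dominated by the cylinder. Along each Reeb orbit, $(z,\zeta)$ follows the $1$-periodic Hopf flow at the constant speed $m_{1}\le 1$, and the $W$-component follows the flow of $\tau$ at the constant speed $m_{2}\le 1$. At least one of the two components moves, so every period is at least $1$. The period $1$ occurs where $\tau=0$. Hence $\rho(\alpha)=1$, and $\zeta/z$ is a first integral on the invariant open set $\set{z\ne 0}$.

Let $\chi$ be a compactly supported function equal to $1$ on $[0,2]$, and let $\kappa$ be the time-1 map of the smooth homogeneous Hamiltonian:
\begin{equation*}
  \abs{z}\,\mathrm{Im}(\zeta)\,\chi(\abs{\zeta}^{2}/\abs{z}^{2})\,\chi(\tau/\abs{z}^{2}).
\end{equation*}
This map preserves $\abs{z}$, so $r\circ \kappa$ is dominated by the cylinder. On $L_{\pm}$ it is given by $(z,0,w)\mapsto (z,-\abs{z},w)$, and therefore $\zeta/z=\pm i$ on $\kappa(L_{\pm})$. So the sets $\kappa(L_{\pm})$ have neighbourhoods $U_{\pm}$ which are met by no common Reeb orbit. The flow $\psi_{t}=\kappa\varphi_{t}\kappa^{-1}$ satisfies \eqref{eq:final-norm} and \eqref{eq:final-focusing}, and \ref{sharp} follows as in \S\ref{sec:proof-convex}. This proves Theorem \ref{theorem:stabilization}.\qed

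\begin{thebibliography}{HWZ98}

\bibitem[AB23]{abbondandolo-benedetti}
A.~Abbondandolo and G.~Benedetti, \emph{On the local systolic optimality of Zoll contact forms}, Geom. Funct. Anal. \textbf{33} (2023), 299--363.

\bibitem[ABE25]{abe}
A.~Abbondandolo, G.~Benedetti, and O.~Edtmair, \emph{Symplectic capacities of domains close to the ball and Banach--Mazur geodesics in the space of contact forms}, Duke Math. J. \textbf{174} (2025), 1567--1646.

\bibitem[AEK24]{aek}
A.~Abbondandolo, O.~Edtmair, and J.~Kang, \emph{On closed characteristics of minimal action on a convex three-sphere}, arXiv:2412.01777.

\bibitem[Can22]{cant-sphere}
D.~Cant, \emph{Contactomorphisms of the sphere without translated points}, arXiv:2210.11002.

\bibitem[Can23]{cant-barcode}
D.~Cant, \emph{Shelukhin's Hofer distance and a symplectic cohomology barcode for contactomorphisms}, arXiv:2309.00529.

\bibitem[CH24]{cant-hedicke}
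D.~Cant and J.~Hedicke, \emph{On the rigidity of translated points}, arXiv:2409.08962.

\bibitem[CM18]{courte-massot}
S.~Courte and P.~Massot, \emph{Contactomorphism groups and Legendrian flexibility}, arXiv:1803.07997.

\bibitem[Edt22]{edtmair}
O.~Edtmair, \emph{Disk-like surfaces of section and symplectic capacities}, arXiv:2206.07847.

\bibitem[Gei08]{geiges}
H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[Gir02]{giroux}
E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 405--414.

\bibitem[Hed26]{hedicke}
J.~Hedicke, \emph{A non-orderable overtwisted contact structure on the sphere}, arXiv:2608.12102.

\bibitem[HS24]{hedicke-shelukhin}
J.~Hedicke and E.~Shelukhin, \emph{Non-orderability and the contact Hofer norm}, arXiv:2411.19887.

\bibitem[HWZ98]{hwz}
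H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{The dynamics on three-dimensional strictly convex energy surfaces}, Ann. of Math. \textbf{148} (1998), 197--289.

\bibitem[HZ94]{hofer-zehnder}
H.~Hofer and E.~Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem[Hry12]{hryniewicz}
U.~Hryniewicz, \emph{Fast finite-energy planes in symplectizations and applications}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1859--1931.

\bibitem[Oh22]{oh}
Y.-G.~Oh, \emph{Contact instantons, anti-contact involution and proof of Shelukhin's conjecture}, arXiv:2212.03557.

\bibitem[San12]{sandon}
S.~Sandon, \emph{On iterated translated points for contactomorphisms of $\R^{2n+1}$ and $\R^{2n}\times S^{1}$}, Internat. J. Math. \textbf{23} (2012).

\bibitem[Sch57]{schwartzman}
S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math. \textbf{66} (1957), 270--284.

\bibitem[She17]{shelukhin}
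E.~Shelukhin, \emph{The Hofer norm of a contactomorphism}, J. Symplectic Geom. \textbf{15} (2017), 1173--1208.

\bibitem[Sma59]{smale}
S.~Smale, \emph{Diffeomorphisms of the 2-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\end{thebibliography}
\end{document}
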